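\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,includeheadfoot]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RNp}{\R^{N+1}_+}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof of sharp essential self-adjointness]{A short proof of
sharp essential self-adjointness for relativistic Schr\"odinger operators
with a homogeneous potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 47B25, 35J75}
\keywords{Essential self-adjointness, fractional Laplacian, Hardy potential,
Agmon estimate}

\begin{abstract}
Fall and Felli determined the bounded coefficients $a$ for which
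$(-\Delta+m^2)^s-a(x/|x|)|x|^{-2s}$ is essentially self-adjoint on
$C_c^\infty(\R^N\setminus\{0\})$. We give a short proof of their theorem.
Sufficiency, endpoint included, follows from one weighted energy estimate in
the upper half-space. Neither direction uses regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the sharp criterion for the
essential self-adjointness in $L^2(\R^N)$ of
\begin{equation}\label{eq:op}
(-\Delta+m^2)^s-V,\qquad V(x)=\frac{a(x/|x|)}{|x|^{2s}},
\end{equation}
on the domain $\calD=C_c^\infty(\R^N\setminus\{0\})$. Here $s\in(0,1)$,
$m\ge0$, $N>2s$, and $a\in L^\infty(\Sp^{N-1})$ is real. When $N=3$, $s=1/2$
and $a$ is constant, \eqref{eq:op} is the Hamiltonian of a spinless
relativistic particle in a Coulomb field.

The criterion involves an eigenvalue on the half-sphere
$\Sp^N_+=\{\theta\in\Sp^N:\theta_1>0\}$, whose boundary we identify with
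$\Sp^{N-1}$. Put $\kappa_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$ and
\[
(\phi,\psi)_{\Sp}=\int_{\Sp^N_+}\theta_1^{1-2s}\phi\psi\,dS,\qquad
q(\phi,\psi)=\int_{\Sp^N_+}\theta_1^{1-2s}\,\nabla\phi\cdot\nabla\psi\,dS
-\kappa_s\int_{\Sp^{N-1}}a\,\phi\psi\,dS'.
\]
Let $H^1(\Sp^N_+;\theta_1^{1-2s})$ be the completion of
$C^\infty(\overline{\Sp^N_+})$ for the squared norm
$\int\theta_1^{1-2s}(|\nabla\psi|^2+\psi^2)\,dS$, and let
\begin{equation}\label{eq:mu}
\mu_1(a)=\min\Big\{q(\psi,\psi):\ \psi\in H^1(\Sp^N_+;\theta_1^{1-2s}),\
(\psi,\psi)_{\Sp}=1\Big\}.
\end{equation}
The minimum exists because the embedding into the weighted $L^2$ space and the
trace into $L^2(\Sp^{N-1})$ are compact; see \cite[Section 2]{FFuc}.

\begin{Theorem}[Fall and Felli \cite{FF}]\label{t:main}
Let $s\in(0,1)$, $m\ge0$, $N>2s$, and let $a\in L^\infty(\Sp^{N-1})$ satisfy
\begin{equation}\label{eq:pos}
\mu_1(a)+\frac{(N-2s)^2}{4}>0 .
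\end{equation}
The operator \eqref{eq:op} with domain $\calD$ is essentially self-adjoint in
$L^2(\R^N)$ if and only if
\begin{equation}\label{eq:cond}
-\mu_1(a)\le\frac{(N-2s)^2}{4}-s^2 .
\end{equation}
\end{Theorem}

Throughout we write
\[
\beta=\frac{N-2s}{2}>0,\qquad \nu=\sqrt{\beta^2+\mu_1(a)},
\]
so that \eqref{eq:cond} reads $\nu\ge s$. We assume \eqref{eq:pos} everywhere
except in Remark \ref{r:all}, which shows that this hypothesis can be dropped.

In the Coulomb case the threshold is $a=1/2$. Essential self-adjointness up to
this value goes back to Kato \cite{Kato} and Herbst \cite{Herbst}, and
sharpness to Le Yaouanc, Oliver and Raynal \cite{LOR}. For $s=1$ see
\cite{KSWW,Simon} when $a$ is constant, and \cite{FMT} when it is not.

The only earlier proof of Theorem \ref{t:main} known to us is the one in
\cite{FF}. For sufficiency, it approximates $a$ by smooth functions, solves
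auxiliary equations, and bounds their solutions pointwise by means of
regularity theory, comparison and the Kelvin transform. It then cuts these
solutions off using nonlocal commutator estimates. The endpoint $\nu=s$
requires a further approximation. (That argument also gives sufficiency for
some unbounded $a$, which we do not consider.) For necessity, \cite{FF}
exhibits a singular solution and verifies the equation through pointwise
bounds on conormal derivatives, which again rest on regularity theory.

\medskip
Our argument runs as follows. We take $m=1$, so that the question becomes
whether $(-\Delta+1)^sw=Vw$ has a nonzero $L^2$ solution in
$\R^N\setminus\{0\}$. Given a solution, we extend it to a function $W(z)$ on
$\RNp$ and test the extended equation with $\eta^2W$, where $\eta=|z|^s$ for
small $|z|$. The weight costs $|\nabla\eta|^2=s^2\eta^2/|z|^2$, while Hardy's
inequality gains $\nu^2\eta^2/|z|^2$. If $\nu\ge s$, all that remains is the
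error made by cutting $\eta$ off at the origin. This error tends to zero
simply because $w\in L^2$ (Lemma \ref{l:ball}), and so $w=0$. If $\nu<s$, the
same lemma shows that the singular solution of \cite{FF} solves the equation.

Deducing essential self-adjointness from an Agmon estimate \cite{Agmon} and a
Hardy inequality is a known method for local operators; our model is the paper
of G.~Nenciu and I.~Nenciu \cite{NN}. The passage to a positive mass and the
singular solution are taken from \cite{FF}, and Lemma \ref{l:hardy} is a
variant of inequalities in \cite[Section 2]{FFuc} and \cite{FF}. All three are
proved below. What we add is the use of the Agmon method on the extension of an
$L^2$ solution, and the observation that Lemma \ref{l:ball} settles both
directions.

\section{Preliminaries and notation}\label{s:pre}

Let $A=(-\Delta+1)^s$, and let $H=A-V$ with domain $\calD$. The operator
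\eqref{eq:op} differs from $H$ by a real Fourier multiplier bounded by
$|m^2-1|^s$. It is therefore enough to prove Theorem \ref{t:main} for $H$.
Since $H$ commutes with complex conjugation, we may work with real functions.
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\R^N)$, and $\jx=(1+|\xi|^2)^{1/2}$.

Points of $\RNp$ are written $z=(t,x)=r\theta$, with $t>0$, $r=|z|$ and
$\theta\in\Sp^N_+$. We set $B_\delta^+=\{z\in\RNp:r<\delta\}$ and
\[
d\omega=t^{1-2s}\,dt\,dx=r^{2\beta+1}\theta_1^{1-2s}\,dr\,dS .
\]
Integrals in $d\omega$ are over $\RNp$ unless otherwise indicated. Let $X$ be
the completion of $C_c^\infty(\overline{\RNp})$ for the squared norm
$\int(|\nabla F|^2+F^2)\,d\omega$. The trace $F\mapsto F_0=F(0,\cdot)$ is
bounded from $X$ to $H^s(\R^N)$, and $\||x|^{-s}u\|\le C\|u\|_{H^s}$ because
$N>2s$; see \cite{FFuc} and \cite{Herbst}. Hence
\[
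Q(F,G)=\int(\nabla F\cdot\nabla G+FG)\,d\omega-\kappa_s\int_{\R^N}VF_0G_0\,dx
\]
is a bounded bilinear form on $X$. For smooth $F,G\in X$, polar coordinates give
\begin{equation}\label{eq:polar}
Q(F,G)=\int_0^\infty r^{2\beta+1}\Big[(\partial_rF,\partial_rG)_{\Sp}
+(F,G)_{\Sp}+r^{-2}q(F,G)\Big]\,dr .
\end{equation}

Let $K_\alpha$ be the modified Bessel function of the second kind
\cite[Chapter 10]{DLMF}. It solves $K''+K'/r=(1+\alpha^2/r^2)K$. For
$\alpha>0$ it is positive, $K_\alpha$ and $K_\alpha'$ decay exponentially at
infinity, and $K_\alpha+r|K_\alpha'|\le Cr^{-\alpha}$ on $(0,1]$. The function
$\vartheta(\tau)=2^{1-s}\tau^sK_s(\tau)/\Gamma(s)$ satisfies
\begin{equation}\label{eq:ode}
(\tau^{1-2s}\vartheta')'=\tau^{1-2s}\vartheta,\qquad \vartheta(0)=1,\qquad
\lim_{\tau\to0}\tau^{1-2s}\vartheta'(\tau)=-\kappa_s .
\end{equation}
Thus $-\tau^{1-2s}\vartheta'$ decreases from $\kappa_s$ to $0$. In particular
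$\vartheta$ is decreasing and
\begin{equation}\label{eq:theta}
0\le1-\vartheta(\tau)\le\min\{1,C\tau^{2s}\}.
\end{equation}

For $u\in L^2(\R^N)$ define the extension $Eu$ by its Fourier transform in $x$,
\[
\widehat{Eu}(t,\xi)=\vartheta(t\jx)\,\widehat u(\xi).
\]
By Plancherel's theorem,
$\int(Eu)^2\,d\omega=c_s\int\jx^{2s-2}|\widehat u|^2\,d\xi$ with
$c_s=\int_0^\infty\tau^{1-2s}\vartheta^2\,d\tau$. Hence
\begin{equation}\label{eq:E}
E:L^2(\R^N)\to L^2(d\omega)\quad\text{is bounded and injective.}
\end{equation}
We use the Caffarelli--Silvestre extension theorem \cite{CS} in its form for
$A$ \cite{ST,FFuc}: if $u\in H^{2s}(\R^N)$, then $Eu\in X$, its trace is $u$,
and
\begin{equation}\label{eq:green}
Q(Eu,F)=\kappa_s\int_{\R^N}(Au-Vu)\,F_0\,dx\qquad\text{for all }F\in X .
\end{equation}
(The terms containing $V$ agree by definition. For the others, take the
Fourier transform in $x$ and integrate by parts in $t$ using \eqref{eq:ode}.)

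\begin{Lemma}\label{l:hardy}
For all $F\in X$,
\begin{equation}\label{eq:hardy}
Q(F,F)\ge\int\Big(1+\frac{\nu^2}{r^2}\Big)F^2\,d\omega .
\end{equation}
Moreover, there is $c>0$ such that $(H\varphi,\varphi)\ge c\|\varphi\|^2$ for
all $\varphi\in\calD$.
\end{Lemma}

\begin{proof}
By density and Fatou's lemma we may take $F\in C_c^\infty(\overline{\RNp})$.
In \eqref{eq:polar}, use $q(F,F)\ge\mu_1(a)(F,F)_{\Sp}$ on each half-sphere,
and on each ray use Hardy's inequality
$\int_0^\infty r^{2\beta+1}(f')^2\,dr\ge\beta^2\int_0^\infty r^{2\beta-1}f^2\,dr$.
This gives \eqref{eq:hardy}.

The function $\lambda\mapsto\mu_1(\lambda a)$ is a finite minimum of affine
functions, so it is concave and continuous. Thus $\lambda a$ satisfies
\eqref{eq:pos} for some $\lambda>1$. Applying \eqref{eq:green} and
\eqref{eq:hardy} with $\lambda a$ in place of $a$ and $F=E\varphi$, we get
$\lambda(V\varphi,\varphi)\le(A\varphi,\varphi)$. Since $A\ge1$, we can take
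$c=1-1/\lambda$.
\end{proof}

A strictly positive symmetric operator is essentially self-adjoint if and only
if its adjoint is injective \cite[Theorem X.26]{RS}. Theorem \ref{t:main}
therefore amounts to saying that
\begin{equation}\label{eq:ker}
\ker H^*=\big\{w\in L^2(\R^N):\ (w,A\varphi-V\varphi)=0\ \text{ for all }
\varphi\in\calD\big\}
\end{equation}
is trivial exactly when $\nu\ge s$.

The next lemma will control all cut-off errors.

\begin{Lemma}\label{l:ball}
As $\delta\to0$,
\[
\|Eu\|_{L^2(B_\delta^+,d\omega)}=
\begin{cases}
o(\delta^{1-s})&\text{if }u\in L^2(\R^N),\\
O(\delta^{1+s})&\text{if }u\in\calD.
\end{cases}
\]
\end{Lemma}

\begin{proof}
For $0<t<\delta$, write $Eu(t,\cdot)=u+(Eu(t,\cdot)-u)$. Since $\vartheta$ is
decreasing,
\[
\|Eu(t,\cdot)\|_{L^2(|x|<\delta)}\le
\|u\|_{L^2(|x|<\delta)}+\big\|(1-\vartheta(\delta\jx))\,\widehat u\big\|
=:e(\delta).
\]
Squaring and integrating against $t^{1-2s}\,dt$ over $(0,\delta)$ gives
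$\|Eu\|_{L^2(B_\delta^+,d\omega)}\le C\delta^{1-s}e(\delta)$. By dominated
convergence, $e(\delta)\to0$. If $u\in\calD$, the first term of $e(\delta)$
vanishes for small $\delta$, and the second is at most $C\delta^{2s}\|Au\|$ by
\eqref{eq:theta}.
\end{proof}

Finally, fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on
$(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\delta<1/2$ put
$\chi_\delta(r)=\chi(r/\delta)$. Constants $C$ do not depend on $\delta$.

\section{Essential self-adjointness}\label{s:suff}

We begin with the Agmon estimate.

\begin{Lemma}\label{l:agmon}
Let $w\in\ker H^*$ and $W=Ew$. If $\eta=\eta(r)$ is bounded, Lipschitz, and
zero for $r\le\delta$, where $\delta>0$, then
\begin{equation}\label{eq:agmon}
\int\eta^2W^2\,d\omega\le\int\Big((\eta')^2-\frac{\nu^2\eta^2}{r^2}\Big)W^2\,d\omega .
\end{equation}
\end{Lemma}

\begin{proof}
Let $u\in H^{2s}(\R^N)$ and $U=Eu$. Then $\eta U,\eta^2U\in X$, and the product
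rule gives
\[
Q(\eta U,\eta U)=Q(U,\eta^2U)+\int(\eta')^2U^2\,d\omega .
\]
Using \eqref{eq:hardy} on the left and \eqref{eq:green} on the right, we obtain
\begin{equation}\label{eq:agmon-u}
\int\Big(\eta^2+\frac{\nu^2\eta^2}{r^2}-(\eta')^2\Big)U^2\,d\omega
\le\kappa_s\int_{|x|>\delta}\eta(|x|)^2\,u\,(Au-Vu)\,dx .
\end{equation}

Take $u=w_\e=\rho_\e*w\in H^{2s}(\R^N)$, where $\rho_\e$ is a standard
mollifier supported in $\{|x|\le\e\}$ and $\e<\delta/2$. For $|x|>\delta$ the
function $\rho_\e(x-\cdot)$ belongs to $\calD$, so \eqref{eq:ker} yields
\[
Aw_\e(x)=\big(w,A[\rho_\e(x-\cdot)]\big)=\big(\rho_\e*(Vw)\big)(x).
\]
Since $V$ is bounded on $\{|x|>\delta/2\}$, both $Aw_\e$ and $Vw_\e$ converge
to $Vw$ in $L^2(|x|>\delta)$ as $\e\to0$. Hence the right side of
\eqref{eq:agmon-u} tends to $0$. On the left side the bracket is bounded, and
$Ew_\e\to W$ in $L^2(d\omega)$ by \eqref{eq:E}. In the limit we get
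\eqref{eq:agmon}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}: sufficiency of \eqref{eq:cond}]
Suppose that $\nu\ge s$, and let $w\in\ker H^*$ and $W=Ew$. In
\eqref{eq:agmon} choose
\[
\eta(r)=\chi_\delta(r)\min\{r,1\}^s .
\]
For $r>2\delta$ we have $|\eta'|\le s\eta/r\le\nu\eta/r$, so the integrand on
the right is nonpositive there. For $r<2\delta$ we have
$|\eta'|\le C\delta^{s-1}$. Therefore
\[
\int_{r>2\delta}\min\{r,1\}^{2s}\,W^2\,d\omega
\le C\delta^{2s-2}\int_{B^+_{2\delta}}W^2\,d\omega .
\]
By Lemma \ref{l:ball}, the right side tends to $0$ as $\delta\to0$. Thus
$W=0$, and $w=0$ by \eqref{eq:E}.
\end{proof}

\section{Non-essential self-adjointness}\label{s:nec}

Let $\psi$ be a minimizer in \eqref{eq:mu}. Replacing it by $|\psi|$, we may
assume that $\psi\ge0$. It satisfies
\begin{equation}\label{eq:EL}
q(\phi,\psi)=\mu_1(a)\,(\phi,\psi)_{\Sp}\qquad\text{for all }
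\phi\in H^1(\Sp^N_+;\theta_1^{1-2s}).
\end{equation}
The trace $\psi_0\in L^2(\Sp^{N-1})$ of $\psi$ is not zero. Otherwise $\phi=1$
in \eqref{eq:EL} would give $\mu_1(a)=0$, and then $\phi=\psi$ would give
$\nabla\psi=0$, so that $\psi$ would be a nonzero constant with zero trace.

The function $w$ in the next lemma is the one found in \cite[Lemma 4.1]{FF}.

\begin{Lemma}\label{l:sing}
Suppose that $\nu<s$, and let $g(r)=r^{-\beta}K_\nu(r)$. Then
$w(x)=g(|x|)\,\psi_0(x/|x|)$ is a nonzero element of $\ker H^*$.
\end{Lemma}

\begin{proof}
The functions $g$ and $g'$ decay exponentially at infinity, and
\begin{equation}\label{eq:g}
|g|+r|g'|\le Cr^{-\beta-\nu}\quad\text{on }(0,1].
\end{equation}
Since $N-2\beta-2\nu=2(s-\nu)>0$, we have $w\in L^2(\R^N)$, and $w\ne0$ because
$\psi_0\neq0$. Bessel's equation says that $Tg=0$, where
\[
Th=-r^{-2\beta-1}(r^{2\beta+1}h')'+\Big(1+\frac{\mu_1(a)}{r^2}\Big)h .
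\]

Put $h=\chi_\delta g$ and $G=h(r)\psi(\theta)$. Approximating $\psi$ by smooth
functions, we see that $G\in X$, that $G_0=\chi_\delta(|x|)w$, and that
\eqref{eq:polar} holds for this $G$ and every
$F\in C_c^\infty(\overline{\RNp})$. With $y(r)=(F(r\,\cdot),\psi)_{\Sp}$,
equation \eqref{eq:EL} and an integration by parts in $r$ give
\begin{equation}\label{eq:QG}
Q(F,G)=\int_0^\infty r^{2\beta+1}\Big[y'h'+\Big(1+\frac{\mu_1(a)}{r^2}\Big)yh\Big]dr
=\int F\,(Th)\,\psi\,d\omega .
\end{equation}
Since $Tg=0$, the function
$Th=-\chi_\delta''g-2\chi_\delta'g'-(2\beta+1)r^{-1}\chi_\delta'g$ is supported
in $[\delta,2\delta]$. It is bounded by $C\delta^{-\beta-\nu-2}$, by
\eqref{eq:g}. Hence $\|(Th)\psi\|_{L^2(d\omega)}\le C\delta^{-1-\nu}$, and
\eqref{eq:QG} implies
\[
|Q(F,G)|\le C\delta^{-1-\nu}\,\|F\|_{L^2(B^+_{2\delta},d\omega)} .
\]
By density, this holds for all $F\in X$. Take $F=E\varphi$ with
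$\varphi\in\calD$. Then \eqref{eq:green} and Lemma \ref{l:ball} give
\[
\kappa_s\,|(H\varphi,\chi_\delta w)|=|Q(E\varphi,G)|=O(\delta^{s-\nu}).
\]
Letting $\delta\to0$, we find that $(H\varphi,w)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}: necessity of \eqref{eq:cond}]
If \eqref{eq:cond} fails, then $\nu<s$, and $\ker H^*\ne\{0\}$ by Lemma
\ref{l:sing}. Since $H$ is strictly positive, it is not essentially
self-adjoint.
\end{proof}

\begin{Remark}\label{r:all}
Theorem \ref{t:main} remains true without hypothesis \eqref{eq:pos}. As
\eqref{eq:cond} implies \eqref{eq:pos}, we need only show that $H$ is not
essentially self-adjoint when $\nu^2=\beta^2+\mu_1(a)\le0$. In this case the
formula $K_\nu(r)=\int_0^\infty e^{-r\cosh\tau}\cosh(\nu\tau)\,d\tau$ shows that
$K_\nu$ is real and not identically zero, with $|K_\nu|\le K_{s/2}$ and
$|K_\nu'|\le|K_{s/2}'|$. The proof of Lemma \ref{l:sing} does not use Lemma
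\ref{l:hardy}. It therefore applies with $s/2$ in place of $\nu$ in the
estimates, and gives $0\ne w\in\ker H^*$.

We conclude by the dilation argument familiar from the virial theorem. For
$\lambda>0$ let $w_\lambda(x)=w(\lambda x)$, and let $M_\lambda$ be the bounded
operator $(-\Delta+\lambda^2)^s-A$. By scaling, $w_\lambda$ lies in the domain
of $H^*$ and $H^*w_\lambda=-M_\lambda w_\lambda$. If $H$ were essentially
self-adjoint, then $H^*$ would be symmetric, and so
$(w,M_\lambda w_\lambda)=-(H^*w,w_\lambda)=0$. As $\lambda\to1$, we have
$w_\lambda\to w$ in $L^2$, and the symbol of $M_\lambda/(\lambda^2-1)$ tends
uniformly to $s\jx^{2s-2}$. We would get
$\int\jx^{2s-2}|\widehat w|^2\,d\xi=0$, a contradiction.
\end{Remark}

\end{document}
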